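\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\p}{\partial}
\newcommand{\op}{\overline\partial}
\newcommand{\ol}{\overline}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\epsilon}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[The Calder\'on problem on surfaces: a short proof]
{A short proof of uniqueness for the Calder\'on problem on Riemannian
surfaces and for minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of C\^arstea, Liimatainen and Tzou. The
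first says that the Dirichlet-to-Neumann map of $\Delta_g+q$ determines a
Riemannian surface of unknown topology and the potential $q$, up to the
conformal gauge. The second says that the Dirichlet-to-Neumann map of the
minimal surface equation determines a minimal surface together with its two
fundamental forms.

The main ingredient is a pointwise inequality going back to Dong: for every
solution $u$, the function $\log(1+|u|^2+|du|^2)$ is subharmonic up to an
error bounded independently of $u$. It takes the place of Carleman estimates.
The only special solutions needed are obtained from a compactness argument.
Non-orientable surfaces are also covered.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
C\^arstea, Liimatainen and Tzou \cite{CLT} solved the Calder\'on problem for
the Schr\"odinger equation on an unknown Riemannian surface, and used the
solution to recover minimal surfaces from boundary measurements. In this paper
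we prove both of their theorems by a shorter route. We use no lemma of
\cite{CLT} and quote no earlier uniqueness theorem for the Calder\'on problem.
The classical facts that we need are listed in Section~\ref{sec:prelim}.

\subsection{The Calder\'on problem on Riemannian surfaces}
Let $(M,g)$ be a smooth compact connected Riemannian surface with nonempty
boundary, and let $\Delta_g=-\operatorname{div}\nabla$. Let $q\in C^\infty(M)$,
possibly complex valued, be such that $0$ is not a Dirichlet eigenvalue of
$\Delta_g+q$. The Dirichlet-to-Neumann map (DN map) $\Lambda_{g,q}$ sends the
boundary value of a solution of
\begin{equation}\label{eq:schr}
(\Delta_g+q)u=0
\end{equation}
to its outward normal derivative $\p_\nu u$.

\begin{theorem}[{\cite[Theorem 1.1]{CLT}}]\label{thm:calderon}
Let $(M_1,g_1,q_1)$ and $(M_2,g_2,q_2)$ be as above, with common boundary
$\p M$. If $\Lambda_{g_1,q_1}=\Lambda_{g_2,q_2}$, then there are a
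diffeomorphism $J:M_1\to M_2$ and a smooth function $\lambda>0$ on $M_1$ with
\[
g_1=\lambda J^*g_2,\qquad q_1=\lambda^{-1}J^*q_2,\qquad
J|_{\p M}=\Id,\qquad \lambda|_{\p M}=1.
\]
\end{theorem}

Nothing is assumed about the topology of $M_1$ and $M_2$. The argument of
\cite{CLT} is written for Riemann surfaces, that is, in the orientable case.
Our proof in that case is Section~\ref{sec:calderon}.

\subsubsection{Earlier results}
For $q=0$ the theorem is due to Lassas and Uhlmann \cite{LU}. Belishev
\cite{Bel} gave a proof through the algebra of holomorphic functions, and
Belishev and Korikov \cite{BK} studied the non-orientable case. The potential
was recovered by Bukhgeim \cite{Buk} in the plane, and by Guillarmou and Tzou
\cite{GT1} on a known Riemann surface. Imanuvilov, Uhlmann and Yamamoto
\cite{IUY2} recovered both $g$ and $q$ on a planar domain.

The only proof of Theorem~\ref{thm:calderon} known to us is that of \cite{CLT}.
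It finds the boundary values of holomorphic functions by means of a Carleman
estimate with boundary terms, a shifted Carleman estimate, and a high order
expansion of complex geometric optics solutions (CGOs) at the critical points
of the phase. It then builds $J$ by continuation, using the Poisson embedding
of \cite{LLS}, and quotes \cite{GT1} for the potential.

\subsubsection{Sketch of the proof of Theorem \ref{thm:calderon}}
We keep from \cite{CLT} the idea of reading holomorphic functions off the
growth of CGOs. Let $\Phi$ be holomorphic on $M_1$, let $\phi=\Re\Phi>0$, and
let $u_1\approx e^{\tau\Phi}$ be a solution. Let $u_2$ be the solution on $M_2$
with the same Cauchy data. As $\tau\to\infty$, the function
\[
\frac1{2\tau}\log\big(1+|u_2|^2+|du_2|^2\big)
\]
is subharmonic up to $O(1/\tau)$, and its Cauchy data tend to those of $\phi$.
So $\p_\nu\phi$ is at least the normal derivative of the harmonic function on
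$M_2$ with boundary value $\phi$. Both have integral zero, so they are equal.
It follows that $\Phi|_{\p M}$ extends holomorphically to $M_2$.

The inequality used here was found by Dong \cite{Dong} for eigenfunctions, in
his work on nodal sets. We have not seen it applied to this inverse problem.

Next, as in \cite{Bel}, we view points as characters of the algebra of
holomorphic functions, which gives $J$ directly. Finally we recover $q$ by
Bukhgeim's method \cite{Buk} (see also \cite{Bla}), with the integral equation
of \cite{Buk,GT2}. Working in $W^{1,4}$, we need no rate of decay for the
remainders.

\subsection{Inverse problems for minimal surfaces}
Let $\Sigma$ be a compact connected surface with nonempty boundary in a
Riemannian $3$-manifold. In Fermi coordinates the ambient metric is
$ds^2+g(s)$, where $g(s)$ is a smooth family of metrics on $\Sigma$. The two
fundamental forms of $\Sigma$ are $g=g(0)$ and $\eta=\frac12\p_sg(0)$. The graph
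of a small function $u$ has area
\[
\A(u)=\int_\Sigma\big(1+|du|^2_{g_u}\big)^{1/2}\,dV_{g_u},
\qquad g_u(x)=g(u(x))|_x ,
\]
and the minimal surface equation is the Euler--Lagrange equation of $\A$.

We assume that $u=0$ is a solution and that $0$ is not a Dirichlet eigenvalue
of the linearization there. By the implicit function theorem, each small
$f\in C^{2,\alpha}(\p\Sigma)$ is then the boundary value of a unique small
solution $u\in C^{2,\alpha}(\Sigma)$, which depends smoothly on $f$. The DN map
is $\Lambda f=\p_\nu u$, where $\nu$ is the outward unit normal for $g_u$.

\begin{theorem}[{\cite[Theorem 1.2]{CLT}}]\label{thm:minimal}
Let $(\Sigma_\beta,g_\beta(s))$, $\beta=1,2$, be as above, with common boundary
$\p\Sigma$. Suppose that the metrics induced on $\p\Sigma$ by $g_1(s)$ and
$g_2(s)$ differ by $O(s^3)$. If the two DN maps agree for all small $f$, then
there is a diffeomorphism $J:\Sigma_1\to\Sigma_2$ with
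\[
J^*g_2=g_1,\qquad J^*\eta_2=\eta_1,\qquad J|_{\p\Sigma}=\Id.
\]
\end{theorem}

The boundary hypothesis is weaker than in \cite{CLT}, where the tensors
$\p_s^kg_\beta(0)$, $k\le2$, are required to agree to infinite order at
$\p\Sigma$.

\subsubsection{Sketch of the proof of Theorem \ref{thm:minimal}}
As in \cite{CLT}, three linearizations give in turn the conformal class, the
second fundamental form and the conformal factor, and we use phases without
critical points. There are two simplifications. We expand the area instead of
the equation, so the integral identities take a few lines and have no boundary
terms. We also choose CGOs whose exponentials cancel, so only their leading
terms matter.

\subsubsection{Earlier literature}
The recovery of a metric from minimal areas was studied in \cite{ABN}. Special
cases of Theorem~\ref{thm:minimal}, and the link between areas and the DN map,
appear in \cite{CLLO,CLLT1}. The theorem is used in \cite{CLLT2} to recover the
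ambient manifold. The higher order linearization method comes from
\cite{KLU,FO,LLLS}.

\subsubsection{Organization of the paper}
Sections \ref{sec:calderon} and \ref{sec:minimal} prove the two theorems for
orientable surfaces. Section~\ref{sec:nonor} removes orientability and is not
used elsewhere.

\section{The Calder\'on problem on orientable surfaces}\label{sec:calderon}

\subsection{Preliminaries}\label{sec:prelim}
We use the following classical facts, along with the stationary phase formula
and standard functional analysis.
\begin{enumerate}
\item[(F1)] A Riemann surface without compact components carries a holomorphic
function without critical points \cite{GN}. It also carries holomorphic
functions with any prescribed finite jets at finitely many points
\cite[\S26]{For}.
\item[(F2)] On a smooth compact surface with boundary, the inverse of the
Dirichlet Laplacian is bounded $L^p\to W^{2,p}$ and $W^{-1,p}\to W_0^{1,p}$ for
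$1<p<\infty$. We also use the interior Schauder estimates. See \cite{GiT,Sim}.
\item[(F3)] $\Lambda_{g,q}$ is a pseudodifferential operator with principal
symbol $|\xi|_g$; see \cite{LeeU}. Hence in Theorem~\ref{thm:calderon} the two
metrics induce the same arc length on $\p M$.
\item[(F4)] A holomorphic function on a connected surface which vanishes
continuously on a boundary arc is zero.
\item[(F5)] (Riemann--Lebesgue.) If $\psi$ is smooth and real on a compact
manifold and $d\psi\ne0$ almost everywhere, then $\int e^{i\tau\psi}f\to0$ as
$|\tau|\to\infty$, for each $f\in L^1$.
\end{enumerate}

Orient $M$, attach an open collar to get a Riemann surface $Y\supset M$, and
extend $g$ and $q$ smoothly. Let $\OO(M)$ be the algebra of functions
holomorphic near $M$. By (F1) it separates points.

Fix a holomorphic function $z$ on $Y$ without critical points. It is a local
coordinate at every point. We write $\p=\p_z$, $\op=\p_{\bar z}$,
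$\Phi'=\p\Phi$ and $g=\rho|dz|^2$, and let $dA=\rho^{-1}dV_g$. Equation
\eqref{eq:schr} becomes
\[
\p\op u=\mu u,\qquad \mu=\rho q/4.
\]
For a holomorphic function $\Phi=\phi+i\psi$ and $\tau>0$ we put
\[
E=e^{\tau(\Phi-\ol\Phi)}=e^{2i\tau\psi}.
\]
All limits are taken as $\tau\to\infty$. Recall that in two dimensions
$W^{1,4}$ is an algebra contained in $C^{1/2}$. We denote by $T$ a unit tangent
of $\p M$.

\subsection{Complex geometric optics solutions}

\begin{lemma}\label{lem:cgo}
Let $\Phi,a\in\OO(M)$, where $\Phi$ has finitely many critical points in $M$.
For large $\tau$ there is a solution $u=e^{\tau\Phi}m$ of \eqref{eq:schr} with
$m\to a$ in $W^{1,4}(M)$. Uniformly on $M$,
\begin{equation}\label{eq:asym}
du=\tau e^{\tau\Phi}\big(a\,d\Phi+o(1)\big),\qquad
\nabla^2u=\tau^2e^{\tau\Phi}\big(a\,d\Phi\otimes d\Phi+o(1)\big).
\end{equation}
If $q=0$ on $Y$, then $m=a$.
\end{lemma}

We call $u$ the CGO with phase $\Phi$ and amplitude $a$.

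\begin{proof}
Let $X$ be $M$ together with a closed collar on which $\Phi$ and $a$ are
holomorphic. Let $G$ be the Dirichlet inverse of $\p\op$ on $X$. Then
$\op^{-1}:=\p G$ and $\p^{-1}:=\op G$ are right inverses of $\op$ and $\p$. By
(F2) they are bounded $L^p\to W^{1,p}$, and hence compact on $L^p$.

The equation for $m$ is $\p(E\op m)=E\mu m$. It holds if
\begin{equation}\label{eq:integral}
m=a+Sm,\qquad Sm=\op^{-1}\big(\,\ol E\,\p^{-1}(E\mu m)\big).
\end{equation}
We claim that the norm of $S$ on $W^{1,4}(X)$ tends to zero. Let
$\tau_n\to\infty$ and let $f_n$ be bounded in $W^{1,4}$. Along a subsequence
$f_n$ converges uniformly, so $E\mu f_n\to0$ weakly in $L^4$ by (F5). By
compactness $\p^{-1}(E\mu f_n)\to0$ in the norm of $L^4$, and so $Sf_n\to0$ in
$W^{1,4}$. This proves the claim. A Neumann series now solves
\eqref{eq:integral}, with $m\to a$ in $W^{1,4}(X)$. By elliptic regularity $m$
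is smooth in the interior of $X$.

The remainder $r=m-a$ tends to zero uniformly on $X$ and solves
\begin{equation}\label{eq:r}
\p\op r+\tau\Phi'\op r-\mu r=\mu a .
\end{equation}
Rescale a disc of radius $1/\tau$ centered in $M$ to the unit disc. The
coefficients become bounded in $C^1$ and the right side becomes $O(\tau^{-2})$
in $C^1$. The Schauder estimates give $\tau^{-k}|\nabla^kr|\to0$ uniformly on
$M$ for $k=1,2$, and \eqref{eq:asym} follows.
\end{proof}

\subsection{A pointwise inequality}
The next lemma does not need an orientation. Part (a) is a version of Dong's
inequality \cite{Dong}.

\begin{lemma}\label{lem:dong}
Let $u\in C^\infty(M)$ solve \eqref{eq:schr} and put $F=1+|u|^2+|du|^2$. With
constants depending only on $(M,g,q)$,
\begin{enumerate}
\item[(a)] $\Delta_g\log F\le C$ in $M$;
\item[(b)] $\p_\nu F=2\Re\big(\p_T\ol u\;\p_T\p_\nu u-\p_\nu\ol u\;\p_T^2u\big)
+O(F)$ on $\p M$.
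\end{enumerate}
\end{lemma}

\begin{proof}
Write $\nabla^2u=H+\frac12qu\,g$ with $H$ trace free. Bochner's formula and the
equation give
\[
-\Delta_gF\ge2|H|^2-CF .
\]
A real trace free symmetric $2\times2$ matrix $H_0$ satisfies
$|H_0\xi|=|H_0||\xi|/\sqrt2$. We apply this to the real and imaginary parts of
$H$ in the identity $dF=2\Re H(\nabla\ol u,\cdot)+O(|u||du|)$, and get
\[
|dF|\le\sqrt2\,|du|\,\big(|H|+C|u|\big).
\]
The terms $2|du|^2|H|^2$ cancel in the following computation:
\begin{align*}
-F^2\Delta_g\log F&=-F\Delta_gF-|dF|^2\\
&\ge2|u|^2|H|^2-4C|du|^2|u||H|-C'F^2\\
&\ge-2C^2|du|^4-C'F^2 .
\end{align*}
This proves (a). On the boundary,
\[
\p_\nu F=2\Re\big(\p_T\ol u\,\nabla^2u(T,\nu)
+\p_\nu\ol u\,\nabla^2u(\nu,\nu)\big)+O(F).
\]
Here $\nabla^2u(T,\nu)=\p_T\p_\nu u+O(|du|)$ and
$\nabla^2u(\nu,\nu)=qu-\p_T^2u+O(|du|)$. This proves (b).
\end{proof}

\subsection{Boundary values of holomorphic functions}
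Assume now that $\Lambda_{g_1,q_1}=\Lambda_{g_2,q_2}$. Orient $M_1$ and $M_2$ so
that they induce the same orientation on one chosen component of $\p M$.

\begin{proposition}\label{prop:traces}
For each $\Phi\in\OO(M_1)$ there is $\tilde\Phi\in C^\infty(M_2)$, holomorphic
in the interior, with $\tilde\Phi=\Phi$ on $\p M$.
\end{proposition}

\begin{proof}
A tilde will denote the harmonic extension of boundary values to $M_2$. Suppose
first that $d\Phi\neq0$ on $\p M$. We show that $\phi=\Re\Phi$ satisfies
\begin{equation}\label{eq:normal}
\p_\nu\phi=\p_\nu\tilde\phi\quad\text{on }\p M .
\end{equation}
After adding a constant we may assume $\phi>0$ on $M_1$. Let $u_1$ be the CGO on
$M_1$ with phase $\Phi$ and amplitude $1$, and let $u_2$ be the solution on
$M_2$ with the same Cauchy data. Put
\[
F_j=1+|u_j|^2+|du_j|^2,\qquad \ell_j=\frac1{2\tau}\log F_j .
\]
By \eqref{eq:asym},
\begin{equation}\label{eq:F}
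F_1=\tau^2e^{2\tau\phi}\big(|d\Phi|^2+o(1)\big),\qquad
dF_1=2\tau^3e^{2\tau\phi}\big(|d\Phi|^2d\phi+o(1)\big).
\end{equation}
Hence $\ell_1\to\phi$ and $\p_\nu\ell_1\to\p_\nu\phi$ uniformly on $\p M$. On
$\p M$ we have $F_2=F_1$ by (F3), and Lemma~\ref{lem:dong}(b) gives
$\p_\nu\ell_2=\p_\nu\ell_1+O(1/\tau)$. So $\ell_2$ and $\p_\nu\ell_2$ have the
same limits there.

Let $w\in C^\infty(M_2)$ be harmonic and nonnegative. By Green's formula and
Lemma~\ref{lem:dong}(a),
\[
\int_{\p M}(w\,\p_\nu\ell_2-\ell_2\,\p_\nu w)\,dS
=-\int_{M_2}w\,\Delta_{g_2}\ell_2\,dV\ge-\frac{C}{2\tau}\int_{M_2}w\,dV .
\]
Let $\tau\to\infty$ and use
$\int_{\p M}\phi\,\p_\nu w=\int_{\p M}w\,\p_\nu\tilde\phi$. We obtain
\[
\int_{\p M}w\,(\p_\nu\phi-\p_\nu\tilde\phi)\,dS\ge0 .
\]
The boundary value of $w$ is an arbitrary smooth nonnegative function, so
$\p_\nu\phi\ge\p_\nu\tilde\phi$. Both sides integrate to zero over $\p M$,
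because $\phi$ and $\tilde\phi$ are harmonic. This proves \eqref{eq:normal}.

Applying \eqref{eq:normal} also to $-i\Phi$ gives
$\p_\nu\Phi=\p_\nu\tilde\Phi$. By linearity this holds for every
$\Phi\in\OO(M_1)$, since $z$ and $\Phi+tz$ have no critical points in $M_1$ for
large $t$. Thus $\tilde\Phi$ satisfies the Cauchy--Riemann equations along the
chosen component of $\p M$. The function $\op\tilde\Phi$ is antiholomorphic and
vanishes there, so it is zero by (F4).
\end{proof}

\subsection{Construction of the conformal map}

\begin{proposition}\label{prop:map}
There is a conformal diffeomorphism $J:M_1\to M_2$ with $J|_{\p M}=\Id$.
\end{proposition}

\begin{proof}
A holomorphic function is determined by its boundary values, so
$\Phi\mapsto\tilde\Phi$ is a homomorphism of unital algebras. Fix $y\in M_2$. We
claim that there is $x\in M_1$ with
\begin{equation}\label{eq:char}
\tilde\Phi(y)=\Phi(x)\quad\text{for all }\Phi\in\OO(M_1).
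\end{equation}
Put $c=\tilde z(y)$. The function $z-c$ has finitely many zeros
$x_1,\dots,x_N$ in $M_1$, possibly none, and they are simple. If no $x_k$
satisfies \eqref{eq:char}, there are $\Phi_k\in\OO(M_1)$ with $\Phi_k(x_k)=0$
and $\tilde\Phi_k(y)=1$. Then $\prod_k\Phi_k=(z-c)\Psi$ for some
$\Psi\in\OO(M_1)$. Extending to $M_2$ and evaluating at $y$ gives $1=0$. This
proves the claim.

Since $\OO(M_1)$ separates points, $x=I(y)$ is unique, and $I=\Id$ on $\p M$.
The graph of $I$ is closed by \eqref{eq:char}, so $I$ is continuous by
compactness. Since $z\circ I=\tilde z$ and $z$ is a local coordinate, $I$ is
smooth up to the boundary and has complex linear differential.

Interchanging the surfaces gives a map $J:M_1\to M_2$ with the same properties.
For $\Phi\in\OO(M_1)$, the function $\Phi\circ I\circ J$ is holomorphic and
equals $\Phi$ on $\p M$, hence everywhere. So $I\circ J=\Id$, and likewise
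$J\circ I=\Id$.
\end{proof}

\subsection{Determination of the potential}
Call $\Phi\in\OO(M)$ \emph{admissible on $M$} if its critical points in $M$ are
interior and nondegenerate, and $\p_T\psi\neq0$ almost everywhere on $\p M$.

\begin{lemma}\label{lem:sp}
Let $\Phi$ be admissible on $M$, with critical set $Z\subset M$. For $\tau\ge1$
the functionals
\[
R_\tau f=\tau\int_MEf\,dA-\sum_{x\in Z}\frac{\pi}{|\Phi''(x)|}E(x)f(x)
\]
are uniformly bounded on $W^{1,4}(M)$. Moreover $R_\tau f_\tau\to0$ whenever
$f_\tau$ converges in $W^{1,4}(M)$.
\end{lemma}

\begin{proof}
By the Banach--Steinhaus theorem it suffices to show that $R_\tau f\to0$ for
each fixed $f$. For smooth $f$ supported near $Z$ this is the stationary phase
formula. Subtracting such a function, we may assume that $f=0$ on $Z$. Then
$|f|\le C\operatorname{dist}(\cdot,Z)^{1/2}$, so $f/\Phi'\in W^{1,1}(M)$. Since
$\tau E=\p E/\Phi'$, Stokes' theorem gives
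\[
\tau\int_MEf\,dA=-\int_ME\,\p\Big(\frac f{\Phi'}\Big)dA
+\frac i2\int_{\p M}E\,\frac f{\Phi'}\,d\bar z .
\]
Both terms tend to zero by (F5).
\end{proof}

\begin{proposition}\label{prop:density}
Let $Q,q_1,q_2\in C^\infty(M)$. Suppose that $\int_MQu_1u_2\,dV_g=0$ whenever
$(\Delta_g+q_j)u_j=0$, $j=1,2$. Then $Q=0$. If $q_1=0$, it is enough to assume
this for $u_1\in\OO(M)$.
\end{proposition}

\begin{proof}
Let $x_0\in M$ be such that $c=z(x_0)\notin z(\p M)$. Such points are dense.
Take $\Phi=e^{i\alpha}(z-c)^2$, whose critical set in $M$ is $Z=\{z=c\}$. Since
$\p_T(z-c)^2\ne0$, the subsets $\{\p_T\psi=0\}$ of $\p M$ are disjoint for
different $\alpha\in[0,\pi)$. One of them has measure zero, and for that
$\alpha$ the phase is admissible.

Choose $a\in\OO(M)$ equal to $1$ at $x_0$ and to $0$ on the rest of $Z$. Let
$u_1=e^{\tau\Phi}m$ be the CGO for $q_1$ with amplitude $a$. It is holomorphic
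if $q_1=0$. Let $u_2=e^{-\tau\ol\Phi}\,\ol n$ be the conjugate of the CGO for
$\ol q_2$ with phase $-\Phi$ and amplitude $1$. As $m\ol n\to a$ in $W^{1,4}$
and $E=1$ on $Z$, Lemma~\ref{lem:sp} gives
\[
0=\tau\int_ME\,Q\rho\,m\ol n\,dA\longrightarrow\frac\pi2\,Q(x_0)\rho(x_0).
\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:calderon} for orientable
surfaces]
Let $J$ be as in Proposition~\ref{prop:map} and write $g_1=\lambda J^*g_2$. By
(F3), $\lambda=1$ on $\p M$. Put $\tilde q_2=\lambda^{-1}J^*q_2$. Conformal
invariance of the Laplacian gives
$\Lambda_{g_1,\tilde q_2}=\Lambda_{g_2,q_2}=\Lambda_{g_1,q_1}$. By Green's
formula,
\[
\int_{M_1}(q_1-\tilde q_2)u_1u_2\,dV_{g_1}=0
\]
for all solutions $u_1$ and $u_2$ with the potentials $q_1$ and $\tilde q_2$.
Proposition~\ref{prop:density} gives $q_1=\tilde q_2$.
\end{proof}

\section{Proof of Theorem \ref{thm:minimal} for orientable surfaces}
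\label{sec:minimal}

\subsection{Expansion of the area}\label{sec:area}
Since $u=0$ is a solution, $\operatorname{tr}_g\p_sg(0)=0$. Hence
\[
dV_{g(s)}=\big(1+\tfrac12qs^2+\theta s^3+O(s^4)\big)dV_g,\qquad
g(s)^{-1}=g^{-1}+sk+O(s^2),
\]
where $q$ and $\theta$ are real functions and $k=-2g^{-1}\eta g^{-1}$ is trace
free. Taylor's formula gives
$\A(u)=\A(0)+\A_2(u)+\A_3(u)+\A_4(u)+O(\|u\|_{C^1}^5)$, with
\begin{align*}
\A_2(u)&=\tfrac12\int_\Sigma\big(|du|^2+qu^2\big)dV_g,\\
\A_3(u)&=\int_\Sigma\big(\tfrac12u\,k(du,du)+\theta u^3\big)dV_g,\\
\A_4(u)&=\int_\Sigma\big(-\tfrac18|du|^4+u^2k'(du,du)+\theta'u^4\big)dV_g .
\end{align*}
The smooth coefficients $k'$ and $\theta'$ will play no role.

Let $f\in C^\infty(\p\Sigma)$ be real and let $u_\eps$ be the small solution
with boundary value $\eps f$. Then $u_\eps=\eps v+\eps^2w+O(\eps^3)$ in
$C^{2,\alpha}$. Here $(\Delta_g+q)v=0$ and $v|_{\p\Sigma}=f$. The function $w$
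is the unique solution of the Dirichlet problem
\begin{equation}\label{eq:w}
w|_{\p\Sigma}=0,\qquad \A_2'(w)\varphi+\A_3'(v)\varphi=0
\quad\text{whenever }\varphi|_{\p\Sigma}=0,
\end{equation}
where $\A_j'$ is the first variation. Since $u_\eps-\eps v$ vanishes on
$\p\Sigma$, we have $\A_2'(v)(u_\eps-\eps v)=0$. Therefore
\begin{multline}\label{eq:expansion}
\A(u_\eps)=\A(0)+\eps^2\A_2(v)+\eps^3\A_3(v)\\
+\eps^4\big(\A_4(v)+\A_3'(v)w+\A_2(w)\big)+O(\eps^5).
\end{multline}

On the other hand, $u_\eps$ solves the Euler--Lagrange equation, so the
derivative of its area is a boundary term:
\[
\frac d{d\eps}\A(u_\eps)=\int_{\p\Sigma}
\frac{f\,\Lambda(\eps f)}
{\big(1+\Lambda(\eps f)^2+\eps^2|df|_\gamma^2\big)^{1/2}}\,dS_\gamma .
\]
Here $\gamma$ is the metric induced on $\p\Sigma$ by $g_{u_\eps}$. For the two
surfaces of Theorem~\ref{thm:minimal}, the functions $\Lambda(\eps f)=O(\eps)$
coincide and the metrics $\gamma$ differ by $O(\eps^3)$. So the two derivatives
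differ by $O(\eps^4)$. \emph{Hence the coefficients of $\eps^3$ and $\eps^4$ in
\eqref{eq:expansion} are the same for both surfaces.}

\subsection{Step 1: First linearization}
Differentiating the DN maps at $0$ gives
$\Lambda_{g_1,q_1}=\Lambda_{g_2,q_2}$. Pull back the family $g_2(s)$ by the map
$J$ of Theorem~\ref{thm:calderon}. Both families now live on $\Sigma=\Sigma_1$,
and
\[
g_1=\lambda g_2,\qquad q_1=\lambda^{-1}q_2,\qquad dV:=dV_{g_1}=\lambda\,dV_{g_2}.
\]
They have the same functional $\A_2$, and so the same linearized solutions $v$.
From now on a solution means a solution of $(\Delta_{g_1}+q_1)v=0$. Tensors,
including the metric $\langle\cdot,\cdot\rangle$ of $g_1$, are extended to be
complex bilinear.

\subsection{Step 2: Second linearization}
Put $K=\frac12(k_1-\lambda^{-1}k_2)$ and $B=\theta_1-\lambda^{-1}\theta_2$. The
tensor $K$ is real, symmetric and trace free. Equality of the coefficients of
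$\eps^3$ says that $\int(vK(dv,dv)+Bv^3)\,dV=0$ for all real solutions $v$. By
polarization, any three complex solutions satisfy
\begin{equation}\label{eq:cubic}
\int_\Sigma\big(v_3K(dv_1,dv_2)+v_1K(dv_2,dv_3)+v_2K(dv_1,dv_3)
+3Bv_1v_2v_3\big)dV=0 .
\end{equation}
Fix $v_3$ and $a\in\OO(\Sigma)$. Let $v_1$ and $v_2$ be the CGOs with phases $z$
and $-z$ and amplitudes $a$ and $1$. The exponentials cancel, and only the first
term has size $\tau^2$. Dividing by $\tau^2$ and using \eqref{eq:asym}, we get
\[
\int_\Sigma K(dz,dz)\,a\,v_3\,dV=0 .
\]
By Proposition~\ref{prop:density},
$K(dz,dz)=K^{11}-K^{22}+2iK^{12}$ vanishes. Since $K$ is trace free, $K=0$.

Now \eqref{eq:cubic} and Proposition~\ref{prop:density} give $Bv_3=0$ for every
solution $v_3$. One more use of that proposition gives $B=0$.

\subsection{Step 3: Third linearization}
The two families now have the same $\A_2$ and $\A_3$, and hence the same $w$ by
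\eqref{eq:w}. So their functionals $\A_4$ agree on real solutions. We have
$|dv|_{g_2}^4dV_{g_2}=\lambda|dv|^4_{g_1}dV$. By polarization, any four complex
solutions satisfy
\begin{multline}\label{eq:quartic}
\int_\Sigma(\lambda-1)\big(\langle dv_1,dv_2\rangle\langle dv_3,dv_4\rangle
+\langle dv_1,dv_3\rangle\langle dv_2,dv_4\rangle\\
+\langle dv_1,dv_4\rangle\langle dv_2,dv_3\rangle\big)dV=L,
\end{multline}
where $L$ is a fixed quadrilinear integral whose terms contain at most two of
the differentials $dv_j$ and no higher derivatives.

Let $a,b\in\OO(\Sigma)$. Take $v_1,v_2$ as in Step 2, and let $v_3,v_4$ be the
conjugates of the same two CGOs with $b$ in place of $a$. The exponentials
cancel again, and $L=O(\tau^2)$. Since $\langle dz,dz\rangle=0$, dividing by
$2\tau^4$ gives in the limit
\[
\int_\Sigma(\lambda-1)|dz|^4\,a\ol b\,dV=0 .
\]
By the Stone--Weierstrass theorem the products $a\ol b$ span a dense subspace of
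$C(\Sigma)$. Hence $\lambda=1$, that is, $g_1=g_2$. Then $K=0$ means $k_1=k_2$,
and so $\eta_1=\eta_2$. \qed

\section{Non-orientable surfaces}\label{sec:nonor}
Finally we allow either surface to be non-orientable. Lemma~\ref{lem:dong} and
Section~\ref{sec:area} are unchanged. The steps involving holomorphic functions
are carried out on the orientation cover.

\subsection{Symmetric phases}
Let $\hat M\subset\hat X\subset\hat Y$ be the orientation covers of $M$ and of
its extensions by a closed and an open collar. They are Riemann surfaces with
one or two components, and the deck involution $\sigma$ is antiholomorphic.
Lemmas \ref{lem:cgo} and \ref{lem:sp} apply to them. Write
$f^\sigma=f\circ\sigma$, and identify functions on $M$ with even functions on
$\hat M$.

Call a holomorphic function $\Phi$ \emph{symmetric} if $\Phi^\sigma=\ol\Phi$.
For any holomorphic $\Psi$, the function $\Psi+\ol{\Psi^\sigma}$ is symmetric.
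So the symmetric functions span $\OO(\hat M)$ over $\C$, and by (F1) their
finite jets at any one point can be prescribed.

\begin{lemma}\label{lem:generic}
Every nonempty open subset of $\hat M$ contains a critical point $x_0$ of a
symmetric function $\Phi$ on $\hat Y$ which is admissible on both $\hat M$ and
$\hat X$ and has $\psi(x_0)\ne0$.
\end{lemma}

\begin{proof}
Take a symmetric $\Phi_0$ with a nondegenerate critical point in the interior of
the given set, at which $\Im\Phi_0\ne0$. By compactness there is a finite
dimensional real space $P$ of symmetric functions such that
$\Psi\mapsto\Psi'(x)$ maps $P$ onto $\C$ for every $x\in\hat X$. Put
$\Gamma=\p\hat M\cup\p\hat X$ and $\Phi=\Phi_0+\Psi$.

By the parametric form of Sard's theorem, for almost every $\Psi\in P$, zero is
a regular value of $\Phi'$, of $\Phi'|_\Gamma$ and of $\p_T\psi|_\Gamma$. In
particular $\Phi'\neq0$ on the curve $\Gamma$, and $\Phi$ is admissible. For
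small $\Psi$ the critical point of $\Phi_0$ persists, with $\psi\ne0$ there.
\end{proof}

Let $U$ be the CGO on $\hat M$ with symmetric phase $\Phi$ and amplitude $a$.
Then $u=U+U^\sigma$ is a solution on $M$, which we call the \emph{even CGO}. It
satisfies $u=O(e^{\tau\phi})$, and by \eqref{eq:asym}, for $k=1,2$,
\begin{equation}\label{eq:even}
\nabla^ku=\tau^k\big(e^{\tau\Phi}a\,(d\Phi)^{\otimes k}
+e^{\tau\ol\Phi}a^\sigma(d\ol\Phi)^{\otimes k}+o(e^{\tau\phi})\big).
\end{equation}

\subsection{The conformal map}
A point of $\p\hat M_j$ is a point of $\p M$ with a choice of unit tangent $T$.
So $\p\hat M_1=\p\hat M_2$ as oriented curves.

Let $\Phi\in\OO(\hat M_1)$ be symmetric with $d\Phi\ne0$ on the boundary. Then
$\phi$ is a function on $M_1$. For the even CGO with amplitude $1$, formula
\eqref{eq:even} and $\langle d\Phi,d\Phi\rangle=0$ give \eqref{eq:F} with both
right sides doubled. So the proof of \eqref{eq:normal} applies unchanged.
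Consequently the holomorphic form $\omega_\Phi=2\p\tilde\phi\,dz$ on $\hat M_2$
satisfies
\[
\omega_\Phi(T)=\p_T\phi+i\p_\nu\phi=\p_T\Phi\quad\text{on the boundary.}
\]
By Lemma~\ref{lem:generic} such functions $\Phi$ exist. Adding a large real
multiple of one of them to any symmetric function gives another, so they span
$\OO(\hat M_1)$. Thus every $\Phi\in\OO(\hat M_1)$ has a holomorphic form
$\omega_\Phi$ on $\hat M_2$, smooth up to the boundary, with
$\omega_\Phi(T)=\p_T\Phi$.

If $d\Phi\ne0$ on the boundary, put $\tilde\Phi=\omega_{\Phi^2}/(2\omega_\Phi)$.
This function is meromorphic, is smooth near the boundary, and equals $\Phi$ on
it. The form $d\tilde\Phi-\omega_\Phi$ vanishes on the boundary, and hence
everywhere by (F4). So $\tilde\Phi$ has no poles. By linearity,
Proposition~\ref{prop:traces} holds for the covers.

The proof of Proposition~\ref{prop:map} now gives a biholomorphism
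$\hat J:\hat M_1\to\hat M_2$ fixing the boundary. The holomorphic maps $\hat J$
and $\sigma\hat J\sigma$ agree on the boundary, so they are equal. Thus $\hat J$
descends to the required map $J:M_1\to M_2$.

\subsection{The potential}
The next statement replaces Proposition~\ref{prop:density}. As in \cite{IUY1},
we separate an oscillating term from a convergent one.

\begin{proposition}\label{prop:density2}
Let $q_1,q_2\in C^\infty(M)$ and $Q\in C^\infty(\hat M)$. Suppose that
$\int_{\hat M}QU_1u_2\,dV=0$ for all solutions $U_1$ on $\hat M$ with potential
$q_1$ and all even solutions $u_2$ with potential $q_2$. Then $Q=0$. If $q_1=0$,
it is enough to assume this for $U_1\in\OO(\hat M)$.
\end{proposition}

\begin{proof}
Take $\Phi$ and $x_0$ from Lemma~\ref{lem:generic}. Let $a$ be holomorphic on
$\hat Y$, equal to $1$ at $x_0$ and to $0$ at the other critical points in
$\hat M$. Let $U_1=e^{\tau\Phi}m$ and $U_2=e^{-\tau\Phi}n$ be the CGOs for $q_1$
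and $q_2$ with amplitudes $a$ and $1$, constructed on $\hat X$. With
$u_2=U_2+U_2^\sigma$, Lemma~\ref{lem:sp} gives a constant $c>0$ such that
\begin{equation}\label{eq:twoterms}
0=\tau\int_{\hat M}QU_1u_2\,dV
=\tau\int_{\hat M}Qmn\,dV+c\,Q(x_0)e^{2i\tau\psi(x_0)}+o(1).
\end{equation}

We claim that $\tau(m-a)$ converges in $L^{4/3}(\hat X)$. By
Lemma~\ref{lem:sp} on $\hat X$, the function $\tau E\mu m$ is bounded in
$W^{-1,4/3}$. By \eqref{eq:integral} and (F2),
\[
p_\tau:=\tau\op m=\ol E\,\op G(\tau E\mu m)
\]
is bounded in $L^{4/3}$. By \eqref{eq:r},
$\Phi'p_\tau=\mu m-\p\op m\to\mu a$ in distributions. Hence
$p_\tau\to\mu a/\Phi'$ weakly in $L^{4/3}$. The claim follows, because
$\tau(m-a)=\op^{-1}p_\tau$ and $\op^{-1}$ is compact.

The same argument applies to $\tau(n-1)$. So
$\tau(mn-a)=\tau(m-a)n+a\tau(n-1)$ converges in $L^1$. Dividing
\eqref{eq:twoterms} by $\tau$ shows that $\int_{\hat M}Qa\,dV=0$. The integral
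term on the right of \eqref{eq:twoterms} therefore converges, and so does
$Q(x_0)e^{2i\tau\psi(x_0)}$. Since $\psi(x_0)\ne0$, we get $Q(x_0)=0$. The
points $x_0$ are dense.
\end{proof}

If $Q$ is even, then $2\int QU_1u_2=\int Q(U_1+U_1^\sigma)u_2$. So the first
assertion of Proposition~\ref{prop:density} holds on every $M$. The end of the
proof of Theorem~\ref{thm:calderon} now applies as written. \qed

\subsection{Minimal surfaces}
Step 1 and the identities \eqref{eq:cubic} and \eqref{eq:quartic} are unchanged.
We lift them to $\hat\Sigma$ and use even CGOs, with a fixed symmetric
admissible $\Phi$.

In Step 2, let $v_1$ and $v_2$ have phases $\Phi$ and $-\Phi$ and amplitudes $a$
and $1$. Since $K$ is trace free, $K(d\Phi,d\ol\Phi)=0$. So \eqref{eq:even}
gives
\[
-\tau^{-2}K(dv_1,dv_2)\to aK(d\Phi,d\Phi)+\big(aK(d\Phi,d\Phi)\big)^\sigma .
\]
Thus $\int_{\hat\Sigma}K(d\Phi,d\Phi)\,a\,v_3\,dV=0$ for all even solutions
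$v_3$. Proposition~\ref{prop:density2} gives $K=0$ away from the finitely many
critical points of $\Phi$, and hence everywhere. Then $B=0$ as before.

In Step 3, let $v_1,v_2$ have phase $\Phi$ and amplitudes $a,b$, and let
$v_3=v_4$ have phase $-\Phi$ and amplitude $1$. Again $L=O(\tau^2)$. By
\eqref{eq:even}, the sum of three products in \eqref{eq:quartic} equals
\[
\tau^4\Big(|d\Phi|^4\big(4ab^\sigma+4a^\sigma b+2abE^2
+2a^\sigma b^\sigma\ol E^{\,2}\big)+o(1)\Big).
\]
By (F5) and evenness,
$\int_{\hat\Sigma}(\lambda-1)|d\Phi|^4ab^\sigma\,dV=0$. As $b$ varies,
$b^\sigma$ runs through the conjugates of all functions in $\OO(\hat\Sigma)$.
The Stone--Weierstrass theorem gives $\lambda=1$, and then $\eta_1=\eta_2$ as
before. This completes the proof of Theorem~\ref{thm:minimal}. \qed

\begin{thebibliography}{99}

\bibitem{ABN} S. Alexakis, T. Balehowsky and A. Nachman,
\emph{Determining a Riemannian metric from minimal areas},
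Adv. Math. 366 (2020), 107025.

\bibitem{Bel} M. I. Belishev,
\emph{The Calder\'on problem for two-dimensional manifolds by the BC-method},
SIAM J. Math. Anal. 35 (2003), 172--182.

\bibitem{BK} M. I. Belishev and D. V. Korikov,
\emph{On the EIT problem for nonorientable surfaces},
J. Inverse Ill-Posed Probl., doi:10.1515/jiip-2020-0129.

\bibitem{Bla} E. Bl{\aa}sten,
\emph{The inverse problem of the Schr\"odinger equation in the plane; a
dissection of Bukhgeim's result}, arXiv:1103.6200.

\bibitem{Buk} A. L. Bukhgeim,
\emph{Recovering a potential from Cauchy data in the two-dimensional case},
J. Inverse Ill-Posed Probl. 16 (2008), 19--33.

\bibitem{CLLO} C. I. C\^arstea, M. Lassas, T. Liimatainen and L. Oksanen,
\emph{An inverse problem for the Riemannian minimal surface equation},
J. Differential Equations 379 (2024), 626--648.

\bibitem{CLLT1} C. I. C\^arstea, M. Lassas, T. Liimatainen and L. Tzou,
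\emph{An inverse problem for general minimal surfaces}, arXiv:2310.14268.

\bibitem{CLLT2} C. I. C\^arstea, M. Lassas, T. Liimatainen and L. Tzou,
\emph{Recovering a Riemannian manifold from minimal surface areas},
arXiv:2610.13405.

\bibitem{CLT} C. I. C\^arstea, T. Liimatainen and L. Tzou,
\emph{The Calder\'on problem on Riemannian surfaces and of minimal surfaces},
arXiv:2406.16944.

\bibitem{Dong} R.-T. Dong,
\emph{Nodal sets of eigenfunctions on Riemann surfaces},
J. Differential Geom. 36 (1992), 493--506.

\bibitem{FO} A. Feizmohammadi and L. Oksanen,
\emph{An inverse problem for a semi-linear elliptic equation in Riemannian
geometries}, J. Differential Equations 269 (2020), 4683--4719.

\bibitem{For} O. Forster, \emph{Lectures on Riemann surfaces},
Graduate Texts in Mathematics 81, Springer, 1981.

\bibitem{GiT} D. Gilbarg and N. S. Trudinger,
\emph{Elliptic partial differential equations of second order}, 2nd ed.,
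Springer, 1983.

\bibitem{GT1} C. Guillarmou and L. Tzou,
\emph{Calder\'on inverse problem with partial data on Riemann surfaces},
Duke Math. J. 158 (2011), 83--120.

\bibitem{GT2} C. Guillarmou and L. Tzou,
\emph{Identification of a connection from Cauchy data on a Riemann surface with
boundary}, Geom. Funct. Anal. 21 (2011), 393--418.

\bibitem{GN} R. C. Gunning and R. Narasimhan,
\emph{Immersion of open Riemann surfaces}, Math. Ann. 174 (1967), 103--108.

\bibitem{IUY1} O. Imanuvilov, G. Uhlmann and M. Yamamoto,
\emph{The Calder\'on problem with partial data in two dimensions},
J. Amer. Math. Soc. 23 (2010), 655--691.

\bibitem{IUY2} O. Imanuvilov, G. Uhlmann and M. Yamamoto,
\emph{Partial Cauchy data for general second order elliptic operators in two
dimensions}, Publ. Res. Inst. Math. Sci. 48 (2012), 971--1055.

\bibitem{KLU} Y. Kurylev, M. Lassas and G. Uhlmann,
\emph{Inverse problems for Lorentzian manifolds and non-linear hyperbolic
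equations}, Invent. Math. 212 (2018), 781--857.

\bibitem{LLLS} M. Lassas, T. Liimatainen, Y.-H. Lin and M. Salo,
\emph{Inverse problems for elliptic equations with power type nonlinearities},
J. Math. Pures Appl. 145 (2021), 44--82.

\bibitem{LLS} M. Lassas, T. Liimatainen and M. Salo,
\emph{The Poisson embedding approach to the Calder\'on problem},
Math. Ann. 377 (2020), 19--67.

\bibitem{LU} M. Lassas and G. Uhlmann,
\emph{On determining a Riemannian manifold from the Dirichlet-to-Neumann map},
Ann. Sci. \'Ecole Norm. Sup. 34 (2001), 771--787.

\bibitem{LeeU} J. M. Lee and G. Uhlmann,
\emph{Determining anisotropic real-analytic conductivities by boundary
measurements}, Comm. Pure Appl. Math. 42 (1989), 1097--1112.

\bibitem{Sim} C. G. Simader, \emph{On Dirichlet's boundary value problem},
Lecture Notes in Mathematics 268, Springer, 1972.

\end{thebibliography}
\end{document}
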